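\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Ti}{\mathcal T}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Ui}{\mathcal U}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Vbb}{\mathbb V}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Nb}{\mathbf N}
\newcommand{\mb}{\mathbf m}
\newcommand{\e}{\mathrm e}
\newcommand{\dt}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}[1]{\langle#1\rangle}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\lmin}{\underline\ell}
\newcommand{\lmax}{\overline\ell}

\title{A short proof of the uniform multifractal spectrum\\ of stable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

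\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Balan\c{c}a's theorem on the multifractal spectra of the
local time and the mass measure of stable trees with index $\gamma\in(1,2)$, which
holds simultaneously for all exponents and all regular sets of levels. We count
subtrees at the scales $2^{-n^2}$. Two Poisson estimates give one event of full
measure, on which a deterministic Cantor construction works at every level, for
both measures and for every exponent, endpoints included.
\end{abstract}

\section{Introduction}

Stable trees are the scaling limits of critical Galton--Watson trees whose
offspring law is attracted to a stable law of index $\gamma\in(1,2]$. They belong
to the class of L\'evy trees, which describe the genealogy of continuous state
branching processes (CSBPs); see Le Gall and Le Jan \cite{LL} and Duquesne and
Le Gall \cite{DL02,DL05}. The index $\gamma=2$ gives the continuum random tree of
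Aldous \cite{Al}. In this paper $\gamma\in(1,2)$, and the branching mechanism is
normalised to $\psi(\lambda)=\lambda^\gamma$.

We write $\Nb$ for the law of the stable tree $(\Ti,d)$, which is a
$\sigma$-finite measure on compact rooted $\mathbb R$-trees. The root is $\rho$,
the level of a vertex $\sigma$ is $|\sigma|=d(\rho,\sigma)$, and the height of the
tree is $h(\Ti)=\max_\sigma|\sigma|$. For a level $a$ and a set of levels $F$, let
\[
  \Ti(a)=\{\sigma\in\Ti:|\sigma|=a\}\quad\text{and}\quad
  \Ti(F)=\{\sigma\in\Ti:|\sigma|\in F\}.
\]
Each level set $\Ti(a)$ carries a finite measure $\ell^a$, the \emph{local time},
and the \emph{mass measure} is $\mb=\int_0^\infty\ell^a\,\dt a$. Their pointwise
exponents are
\[
  \alpha_\ell(\sigma)=\liminf_{r\to0}\frac{\log\ell^{|\sigma|}(B(\sigma,r))}{\log r}
  \quad\text{and}\quad
  \alpha_\mb(\sigma)=\liminf_{r\to0}\frac{\log\mb(B(\sigma,r))}{\log r},
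\]
where $B(\sigma,r)$ is the open ball. The multifractal spectra record the
Hausdorff dimensions of the sets
\[
  E_\ell(h,\Ti)=\{\sigma\in\Ti:\alpha_\ell(\sigma)=h\}\quad\text{and}\quad
  E_\mb(h,\Ti)=\{\sigma\in\Ti:\alpha_\mb(\sigma)=h\}.
\]

The tree has dimension $\frac{\gamma}{\gamma-1}$, and a fixed nonempty level set
has dimension $\frac1{\gamma-1}$; see Haas and Miermont \cite{HM} and
\cite{DL05}. Duquesne and Wang \cite{DW} found the order of the smallest
$\mb$-mass of a ball of given radius. At a fixed level, the spectrum of the local
time was computed by Berestycki, Berestycki and Schweinsberg \cite{BBS}, building
on the work of M\"orters and Shieh \cite{MS} on Galton--Watson trees. A statement
about all levels at once does not follow from these results. For $\gamma=2$,
Duhalde \cite{Du} identified all the local times simultaneously as Hausdorff
measures. For $\gamma<2$, the uniform spectrum is the main theorem of Balan\c{c}a
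\cite[Th.~2]{Ba}, whose method was later applied to super-Brownian motion by
Balan\c{c}a and Mytnik \cite{BM}.

Our purpose is to give a simpler proof of that theorem. A set $F$ is called
\emph{regular} when its Hausdorff dimension $\dimH F$ equals its packing dimension
$\dimP F$.

\begin{theorem}[Balan\c{c}a]\label{th:main}
Let $\gamma\in(1,2)$. The following holds $\Nb$-a.e. For every nonempty regular
set $F\subset(0,h(\Ti))$,
\begin{align}
  \forall h\in\bigl[\tfrac1\gamma,\tfrac1{\gamma-1}\bigr];\quad
  &\dimH\bigl(E_\ell(h,\Ti)\cap\Ti(F)\bigr)=\gamma h-1+\dimH F,\label{eq:specl}\\
  \forall h\in\bigl[\tfrac{1+\gamma}\gamma,\tfrac\gamma{\gamma-1}\bigr];\quad
  &\dimH\bigl(E_\mb(h,\Ti)\cap\Ti(F)\bigr)=\gamma(h-1)-1+\dimH F.\label{eq:specm}
\end{align}
Both $E_\ell(\frac1\gamma,\Ti)$ and $E_\mb(\frac{1+\gamma}\gamma,\Ti)$ meet
$\Ti(a)$ for every $a\in(0,h(\Ti))$, and $E_\mb(h,\Ti)$ is empty for every
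$h>\frac\gamma{\gamma-1}$.
\end{theorem}

No measurability of $F$ is needed. We prove the two lower bounds together, by
proving them for the smaller set
\[
  E(h,\Ti):=E_\ell(h,\Ti)\cap E_\mb(h+1,\Ti).
\]
A few more lines give the other uniform dimension formulas of
\cite[Cor.~3 and Prop.~6]{Ba}.

\begin{corollary}\label{cor:dim}
$\Nb$-a.e., $\dimH\Ti(F)=\frac1{\gamma-1}+\dimH F$ for every nonempty
$F\subset(0,h(\Ti))$. Moreover, for all $a\in(0,h(\Ti))$ and
$h\in[\frac1\gamma,\frac1{\gamma-1}]$, the sets $\Ti(a)$,
$E_\ell(h,\Ti)\cap\Ti(a)$ and $E_\mb(h+1,\Ti)\cap\Ti(a)$ have packing dimension
$\frac1{\gamma-1}$.
\end{corollary}

We do not revisit the non-uniform results of \cite{Ba}, which concern smaller
exponents and a set $F$ fixed in advance.

The proof in \cite{Ba}, the only earlier one that we know of, takes more than
twenty-five lemmas, fifteen of them for the lower bound. It builds a Cantor set
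along the scales $\rho_{n+1}=2^{-1/\rho_n}$. These are so far apart that the
chosen subtrees have to be well spread at all intermediate scales, and much of the
work goes into discarding, uniformly in the level, the balls whose local time is
too large or too small. The exponent $h$ is discretised inside the probabilistic
estimates, and $h=\frac1\gamma$ needs a construction of its own.

We use the scales $r_n=2^{-n^2}$ instead. The ratio $r_n/r_{n+1}$ is much larger
than $\log(1/r_n)$, so a union bound shows that \emph{every} subtree of size $r_n$
with at least the typical local time contains the expected order of such subtrees
of size $r_{n+1}$. At the same time $\log r_{n+1}\sim\log r_n$, so intermediate
scales do not affect dimensions and the subtrees may be chosen arbitrarily. Large
masses are inserted by an occasional jump from a scale $r_n$ to a scale $r_m$. The
exponent $h$ enters only through the deterministic choice of $m/n$.

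Several ideas are kept from \cite{Ba}: subtrees rooted on a grid of levels whose
local time stays large over a window, their counting by Poisson tail bounds, the
covering used for the upper bound, and the choice of one heavy subtree in each
ball of a suitable radius. The last of these is also the usual device in ubiquity
and mass transference arguments, as in Jaffard \cite{Ja} and Beresnevich and
Velani \cite{BV}. To pass from single levels to $F$ we use the slicing inequality
of Marstrand \cite{Ma}.

Section~\ref{sec:not} lists the standard facts on stable trees that we use.
Section~\ref{sec:prel} proves two tail estimates and the slicing inequality.
Section~\ref{sec:spec} compares the two exponents and then proves the upper and
the lower bound. No result of \cite{Ba} is used.

\section{Stable trees: notation and standard properties}\label{sec:not}

From now on we write
\[
  D:=\frac1{\gamma-1},\qquad\text{so that}\quad D>1\quad\text{and}\quad\gamma D=D+1.
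\]
The facts below can be found in \cite[Ch.~1]{DL02} and \cite[Sec.~4]{DL05}.

\medskip\noindent\textbf{Height process.}
The tree is coded by an excursion $(H_t)_{0\le t\le\zeta}$ of the height process:
there is a surjection $p:[0,\zeta]\to\Ti$ such that
$d(p(s),p(t))=H_s+H_t-2\min_{[s,t]}H$ for $s\le t$, and $\mb$ is the image of
Lebesgue measure under $p$. By \cite[Th.~1.4.4]{DL02}, $H$ is H\"older continuous
of every order $\theta<1-\frac1\gamma=\frac1{D+1}$. For small $r$, the preimage of
a ball of radius $r$ therefore contains an interval of length at least a constant
times $r^{1/\theta}$. Hence $\Nb$-a.e., for every $\eps>0$ and all small $r$,
\begin{equation}\label{eq:small}
  \inf_{\sigma\in\Ti}\mb(B(\sigma,r))\ge r^{D+1+\eps}.
\end{equation}

\medskip\noindent\textbf{Local times.}
We take the version of $a\mapsto\ell^a$ which is c\`adl\`ag for the weak topology,
and write $\bk{\ell^a}$ for the total mass. For fixed $b>0$, the events
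$\{\bk{\ell^b}>0\}$ and $\{h(\Ti)>b\}$ agree $\Nb$-a.e. and have measure
$v(b)=((\gamma-1)b)^{-D}$. We set $\Nb_b=\Nb(\,\cdot\mid h(\Ti)>b)$. The law of
$\bk{\ell^b}$ is given by
\begin{equation}\label{eq:u}
  u_b(\lambda):=\Nb\bigl(1-\e^{-\lambda\bk{\ell^b}}\bigr)
  =\lambda\bigl(1+(\gamma-1)b\lambda^{\gamma-1}\bigr)^{-D}.
\end{equation}
In particular $\Nb(\bk{\ell^b})=1$.

\medskip\noindent\textbf{Branching property.}
A \emph{subtree above level $b$} is a connected component $S$ of
$\{\sigma:|\sigma|>b\}$. Its closure is a compact tree obtained by adding one
point of $\Ti(b)$, the root of $S$. Let $\Gi_b$ be the $\sigma$-field generated by
the tree truncated at level $b$. Under $\Nb_b$ and given $\Gi_b$, the pairs (root,
subtree) above level $b$ form a Poisson point process with intensity
$\ell^b\otimes\Nb$. The local time of $S$ at its own level $u>0$ is the
restriction of $\ell^{b+u}$ to $S$. For fixed $u$ this is clear from the
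construction of local times as limits of normalised numbers of subtrees, and it
extends to all $u$ by right-continuity.

\medskip\noindent\textbf{Ray--Knight theorem.}
Under $\Nb_b$ and given $\Gi_b$, the process $(\bk{\ell^{b+t}})_{t\ge0}$ is a CSBP
started from $\bk{\ell^b}$. This is the c\`adl\`ag Markov process $X$ with
$\mathbb E_x[\e^{-\lambda X_t}]=\e^{-xu_t(\lambda)}$. By \eqref{eq:u}, $X$ is a
martingale, and under $\Pbb_x$ the process $(x^{-1}X_{x^{\gamma-1}t})_{t\ge0}$ has
law $\Pbb_1$. A nonnegative c\`adl\`ag martingale stays at zero once it or its
left limit has vanished. Applying this between rational levels, we get $\Nb$-a.e.
\begin{equation}\label{eq:pos}
  \forall a\in(0,h(\Ti));\quad\lim_{b\uparrow a}\bk{\ell^b}>0.
\end{equation}
Also $\sup_b\bk{\ell^b}<\infty$, since $b\mapsto\bk{\ell^b}$ is c\`adl\`ag with
bounded support.

\section{Preliminary lemmas}\label{sec:prel}

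The first two lemmas are versions of \cite[Lemmas 3.5 and 3.6]{Ba}. We derive them
directly from \eqref{eq:u}.

\begin{lemma}\label{lem:sup}
For all $r,y>0$, \ $\Nb\bigl(\sup_{0<u\le r}\bk{\ell^u}\ge y\bigr)\le\e\,r\,y^{-\gamma}$.
\end{lemma}

\begin{proof}
The function $f(x)=\e^{-x}-1+x$ is nonnegative, increasing and convex on
$[0,\infty)$, with $f(1)=1/\e$. For $0<b<r$, Doob's maximal inequality under
$\Nb_b$ gives
\[
  \Nb\Bigl(\sup_{b\le u\le r}\bk{\ell^u}>y\Bigr)
  \le\e\,\Nb\bigl(f(\bk{\ell^r}/y)\bigr)
  =\e\bigl(y^{-1}-u_r(y^{-1})\bigr)\le\e\,r\,y^{-\gamma},
\]
where the last step uses $(1+x)^{-D}\ge1-Dx$. Let $b\to0$. As the bound is
continuous in $y$, it also holds for the event with $\ge y$.
\end{proof}

\begin{lemma}\label{lem:inf}
There is $c_0>0$, depending only on $\gamma$, such that for all $r>0$ and
$y\ge r^D$,
\[
  \Nb\Bigl(\inf_{r/2\le u\le2r}\bk{\ell^u}\ge y\Bigr)\ge c_0\,r\,y^{-\gamma}.
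\]
\end{lemma}

\begin{proof}
Let $t=r/2$, $L=\bk{\ell^t}$, $z\ge t^D$ and $\lambda=\eta/z$ with $\eta>0$. Since
$t\lambda^{\gamma-1}\le\eta^{\gamma-1}$, expanding \eqref{eq:u} gives
\[
  \Nb\bigl((1-\e^{-\lambda L})^2\bigr)=2u_t(\lambda)-u_t(2\lambda)
  =(2^\gamma-2+o(1))\,\eta^\gamma\,tz^{-\gamma}
\]
as $\eta\to0$, uniformly in $t$ and $z$. By Lemma~\ref{lem:sup}, the left side is
at most
\[
  \Nb(L\ge z)+\lambda^2\int_0^z2x\,\Nb(L>x)\,\dt x
  \le\Nb(L\ge z)+\frac{2\e}{2-\gamma}\,\eta^2\,tz^{-\gamma}.
\]
Because $1<\gamma<2$, a small fixed $\eta$ yields $\Nb(L\ge z)\ge c_1tz^{-\gamma}$
for all $z\ge t^D$, where $c_1>0$ depends only on $\gamma$.

By right-continuity we may fix $A\ge2$ such that, under $\Pbb_1$, the process $X$
stays above $1/2$ on $[0,2A^{1-\gamma}]$ with probability at least $1/2$. If
$x\ge Ay$, then $2rx^{1-\gamma}\le2A^{1-\gamma}$. By scaling, under $\Pbb_x$ the
process then stays above $x/2\ge y$ on $[0,2r]$ with probability at least $1/2$.
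The Markov property at level $t$ shows that the measure in the statement is at
least $\frac12c_1t(Ay)^{-\gamma}$.
\end{proof}

We shall use the following \emph{covering principle}, which is immediate from the
definition of Hausdorff dimension. Let $t\ge0$ and $\delta_j=O(2^{-j})$, and let
$\Ui_j$ be a family of at most $\delta_j^{-t-o(1)}$ sets of diameter at most
$\delta_j$. Then the points covered by $\Ui_j$ for infinitely many $j$ form a set
of dimension at most $t$.

The last lemma is deterministic. It is the dimension form of Marstrand's slicing
inequality \cite{Ma}; see \cite{EH} for general metric spaces. We include a proof.

\begin{lemma}\label{lem:slice}
Let $E\subset\Ti$, let $s\ge0$, and let $F$ be any nonempty set of levels. If
$E\cap\Ti(a)$ is nonempty and has Hausdorff dimension at least $s$ for every
$a\in F$, then $\dimH E\ge s+\dimH F$.
\end{lemma}

\begin{proof}
The case $\dimH F=0$ is trivial, and the case $s=0$ holds because
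$\sigma\mapsto|\sigma|$ is $1$-Lipschitz. Otherwise take $0<s'<s$ and
$0<t<\dimH F$, and suppose that $\dimH E<s'+t$. For each $k\ge1$, cover $E$ by
sets $U$ of diameter at most $2^{-j(U)}$, with integers $j(U)$ such that
$\sum_U2^{-j(U)(s'+t)}\le2^{-k}$. Let $\Ui_j$ collect the sets with $j(U)=j$ from
all these covers. Then $\#\Ui_j\le2^{j(s'+t)}$, and each point of $E$ is covered
by infinitely many $\Ui_j$.

Call a half-open dyadic interval $I$ of length $2^{-j}$ \emph{crowded} if $\Ti(I)$
meets more than $2^{js'}$ sets of $\Ui_j$. Each of these sets meets $\Ti(I)$ for
at most two such intervals, so at most $2\cdot2^{jt}$ intervals of length $2^{-j}$
are crowded. By the covering principle and $t<\dimH F$, some $a\in F$ lies in only
finitely many crowded intervals. The covering principle then gives
$\dimH(E\cap\Ti(a))\le s'$, a contradiction.
\end{proof}

\section{The uniform multifractal spectrum}\label{sec:spec}

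If $Y$ is a Poisson variable with mean $\lambda$, Markov's inequality for $\e^{Y}$
and $\e^{-Y}$ gives
\begin{equation}\label{eq:poisson}
  \Pbb(Y\ge2\lambda+x)\le\e^{-x}\quad\text{and}\quad
  \Pbb(Y\le\lambda/2)\le\e^{-\lambda/8}.
\end{equation}
We apply these bounds in Lemmas~\ref{lem:heavy} and~\ref{lem:good}. The rest of
the section is deterministic.

\subsection{Cells and scaling exponents}

For $n\ge1$ and a level $a\ge2r_n$, set
\[
  r_n=2^{-n^2}\quad\text{and}\quad a_n=(\lfloor a/r_n\rfloor-1)\,r_n.
\]
Then $a_n$ is a positive multiple of $r_n$. Since $r_{n+1}\le r_n/8$,
\begin{equation}\label{eq:window}
  a-a_n\in[r_n,2r_n)\quad\text{and}\quad a_m-a_n\in[r_n/2,2r_n]\ \text{ for all }m>n.
\end{equation}
Let $\Tbb_n(a)$ be the collection of subtrees above level $a_n$. When $a$ is
understood, we call them \emph{$n$-cells}. Distinct $n$-cells are disjoint, and for
$m>n$ each $m$-cell lies in a unique $n$-cell. For $S\in\Tbb_n(a)$, define
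\[
  \lmin_n(S)=\inf_{r_n/2\le u\le2r_n}\ell^{a_n+u}(S)\quad\text{and}\quad
  \lmax_n(S)=\sup_{0<u\le3r_n}\ell^{a_n+u}(S).
\]
For $\sigma\in\Ti(a)$ with $a>0$, let $S_n(\sigma)\in\Tbb_n(a)$ be the cell that
contains $\sigma$, and put
\[
  \alpha_-(\sigma)=\liminf_{n\to\infty}\frac{\log\lmax_n(S_n(\sigma))}{\log r_n}
  \quad\text{and}\quad
  \alpha_+(\sigma)=\liminf_{n\to\infty}\frac{\log\lmin_n(S_n(\sigma))}{\log r_n}.
\]
These two quantities control both measures.

\begin{lemma}\label{lem:sandwich}
For every $\sigma\ne\rho$, both $\alpha_\ell(\sigma)$ and $\alpha_\mb(\sigma)-1$
lie in $[\alpha_-(\sigma),\alpha_+(\sigma)]$.
\end{lemma}

\begin{proof}
Let $a=|\sigma|$ and $S=S_n(\sigma)$. The ball $B(\sigma,r_n)$ is connected and its
levels lie in $(a_n,a_n+3r_n)$, so it is contained in $S$. A point of $S$ with
level at most $a_n+2r_n$ is joined to $\sigma$, through the root of $S$, by a path
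shorter than $4r_n$. Thus
\begin{equation}\label{eq:balls}
  B(\sigma,r_n)\subset S\quad\text{and}\quad
  \{\sigma'\in S:|\sigma'|\le a_n+2r_n\}\subset B(\sigma,4r_n).
\end{equation}
As $\mb=\int\ell^b\,\dt b$, it follows that
\begin{align*}
  \ell^a(B(\sigma,r_n))&\le\lmax_n(S),&\mb(B(\sigma,r_n))&\le3r_n\,\lmax_n(S),\\
  \ell^a(B(\sigma,4r_n))&\ge\lmin_n(S),&\mb(B(\sigma,4r_n))&\ge r_n\,\lmin_n(S).
\end{align*}
The mass of a ball increases with its radius and $\log r_{n+1}\sim\log r_n$. Hence
the lower limits that define $\alpha_\ell$ and $\alpha_\mb$ can be computed along
either of the sequences $(r_n)$ and $(4r_n)$, and the lemma follows.
\end{proof}

\subsection{Upper bound estimates}

We say that an $n$-cell $S$ is \emph{$g$-heavy} if $\lmax_n(S)\ge r_n^g$.

\begin{lemma}\label{lem:heavy}
$\Nb$-a.e., for every rational $g$ and all large $n$,
\[
  \forall a\ge2r_n;\quad
  \#\{S\in\Tbb_n(a):S\text{ is $g$-heavy}\}\le n^3\bigl(1+r_n^{1-\gamma g}\bigr).
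\]
\end{lemma}

\begin{proof}
Fix $g$, and let $b=kr_n$ with $k\ge1$. Under $\Nb_b$ and given $\Gi_b$, the number
$Y$ of $g$-heavy $n$-cells rooted at level $b$ is Poisson. By Lemma~\ref{lem:sup}
its mean is at most $3\e\bk{\ell^b}r_n^{1-\gamma g}$. So \eqref{eq:poisson} gives
\[
  \Nb\bigl(Y\ge6\e\bk{\ell^b}r_n^{1-\gamma g}+n^3\bigr)\le v(b)\,\e^{-n^3}
  =v(1)\,k^{-D}\,2^{Dn^2}\e^{-n^3}.
\]
This is summable over $k$ and $n$. We conclude by the Borel--Cantelli lemma, since
$6\e\sup_b\bk{\ell^b}\le n^3$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (upper bound)]
Fix a tree for which Lemma~\ref{lem:heavy} holds. By Lemma~\ref{lem:sandwich}, it
is enough to show that for every nonempty $F\subset(0,h(\Ti))$ and every
$h\ge\frac1\gamma$,
\[
  \dimH\{\sigma\in\Ti(F):\alpha_-(\sigma)\le h\}\le\gamma h-1+\dimP F.
\]
Take $t>\dimP F$ and a rational $g>h$. The set $F$ is a countable union of sets
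$F'$ with upper box dimension less than $t$ (see \cite[Ch.~3]{Fa}). Fix one of
them, and let $\Ui_n$ be the family of the sets
$\{\sigma'\in S:|\sigma'|\le a_n+2r_n\}$, where $a\in F'$, $a\ge2r_n$, and
$S\in\Tbb_n(a)$ is $g$-heavy. These sets have diameter at most $4r_n$. For large
$n$ the level $a_n$ takes at most $r_n^{-t}$ values, so
$\#\Ui_n\le2n^3r_n^{1-\gamma g-t}$.

If $\sigma\in\Ti(F')$ and $\alpha_-(\sigma)\le h$, then $S_n(\sigma)$ is $g$-heavy
for infinitely many $n$, so $\sigma$ is covered by infinitely many $\Ui_n$. By the
covering principle, these vertices form a set of dimension at most
$\gamma g-1+t$. Take the union over $F'$, and let $g\downarrow h$ and
$t\downarrow\dimP F$.

Finally, \eqref{eq:small} shows that $\alpha_\mb\le D+1=\frac\gamma{\gamma-1}$
everywhere on $\Ti$. This is the last assertion of the theorem.
\end{proof}

\subsection{Lower bound estimates}

We say that an $n$-cell $S$ is \emph{good} if $\lmin_n(S)\ge r_n^D$. For $m>n$, set
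\[
  y_{n,m}=\bigl(r_n^D\,r_m/m^3\bigr)^{1/\gamma}.
\]
Since $(r_n/r_m)^D\ge2^{2m-1}\ge m^3$ and $\gamma D=D+1$, we have
$y_{n,m}\ge r_m^D$. The next lemma supplies the two steps of the construction. It
does not involve the exponent $h$.

\begin{lemma}\label{lem:good}
$\Nb$-a.e. there is $n_*$ such that the following holds for all $m>n\ge n_*$ and
all $a\in[2r_n,h(\Ti))$. Let $S$ be an element of $\Tbb_n(a)$ or the whole tree,
and assume that $\ell^{a_m}(S)\ge r_n^D$. Then:
\begin{enumerate}[(i)]
  \item $S$ contains at least $\frac{c_0}2(r_n/r_m)^D$ good $m$-cells;
  \item $S$ contains a good $m$-cell $S'$ with $\lmin_m(S')\ge y_{n,m}$.
\end{enumerate}
In particular, by \eqref{eq:window}, both conclusions hold for every good $n$-cell.
\end{lemma}

\begin{proof}
Fix $n<m$, $a\ge2r_n$ and $y\in\{r_m^D,y_{n,m}\}$, and put
$\Lambda=c_0r_n^Dr_my^{-\gamma}$. The two values of $y$ give
$\Lambda=c_0(r_n/r_m)^D$ and $\Lambda=c_0m^3$, so $\Lambda\ge c_0m^3$ in both
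cases. Say that a set $S$ as in the statement \emph{fails} if it contains at most
$\Lambda/2$ cells $S'\in\Tbb_m(a)$ with $\lmin_m(S')\ge y$. It suffices to show
that there is no failure when $m$ is large.

We work under $\Nb_{a_m}$, given $\Gi_{a_m}$. The sets $S\cap\Ti(a_m)$ and their
local times are then known, and at most $2r_n^{-D}\bk{\ell^{a_m}}$ sets $S$ satisfy
the assumption. An $m$-cell lies in $S$ exactly when its root does. By the
branching property and Lemma~\ref{lem:inf}, for each such $S$ the number of cells
$S'$ is Poisson with mean at least $\Lambda$. Using \eqref{eq:poisson} and
$\Nb(\bk{\ell^{a_m}})=1$, we obtain
\[
  \Nb(\text{some $S$ fails})\le2r_n^{-D}\,\e^{-c_0m^3/8}.
\]
Given $n$ and $m$, the levels $a_n$ and $a_m$ depend only on
$\lfloor a/r_m\rfloor$. For a fixed $m$ and levels $a\le K$, there are thus at most
$2mK/r_m$ cases to consider. A failure occurs in one of them on an event of measure
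at most $4Km\,2^{(D+1)m^2}\e^{-c_0m^3/8}$, which is summable in $m$. Apply the
Borel--Cantelli lemma for each integer $K$, and take $K>h(\Ti)$.
\end{proof}

We can now treat every single level.

\begin{lemma}\label{lem:level}
$\Nb$-a.e., for all $a\in(0,h(\Ti))$ and all $h\in[\frac1\gamma,D]$, the set
$E(h,\Ti)\cap\Ti(a)$ is nonempty and has Hausdorff dimension at least $\gamma h-1$.
\end{lemma}

\begin{proof}
Fix a tree for which \eqref{eq:pos} and Lemmas~\ref{lem:heavy} and~\ref{lem:good}
hold. Then fix $a$ and $h$, and put $s=\gamma h-1\in[0,D]$.

\smallskip\noindent\emph{Construction.}
Starting from an integer $m_0>n_*$, define for $k\ge1$
\[
  n_k=m_{k-1}^2\quad\text{and}\quad
  m_k=\begin{cases}
    \lfloor n_k\sqrt{D/s}\rfloor+1&\text{if }s>0,\\
    \lfloor n_k^{3/2}\rfloor&\text{if }s=0.
  \end{cases}
\]
If $m_0$ is large enough, the ratios $\theta_k=(n_k/m_k)^2$ satisfy
\begin{equation}\label{eq:theta}
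  1/n_k\le\theta_k<1\quad\text{and}\quad D\theta_k\to s.
\end{equation}
By \eqref{eq:pos}, for large $m_0$ we may also apply Lemma~\ref{lem:good} with
$S=\Ti$, $n=m_0-1$ and $m=m_0$. Hence a good $m_0$-cell exists. Let $\Vbb_{m_0}$
consist of one such cell. We define finite families $\Vbb_n\subset\Tbb_n(a)$ for
$n>m_0$ by alternating two steps, for $k=1,2,\dots$
\begin{itemize}
  \item \emph{Branching.} For $m_{k-1}\le n<n_k$, use Lemma~\ref{lem:good}(i) to
  choose exactly $q_n=\lceil\frac{c_0}2(r_n/r_{n+1})^D\rceil$ good $(n+1)$-cells in
  each cell of $\Vbb_n$. They form $\Vbb_{n+1}$.
  \item \emph{Jump.} Use Lemma~\ref{lem:good}(ii) to choose in each cell of
  $\Vbb_{n_k}$ one good $m_k$-cell $S'$ with $\lmin_{m_k}(S')\ge y_{n_k,m_k}$. They
  form $\Vbb_{m_k}$. For $n_k<n<m_k$, let $\Vbb_n$ consist of the $n$-cells that
  contain them.
\end{itemize}

Choose a nested sequence $S_n\in\Vbb_n$ at random, each cell uniformly among those
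contained in the previous one. The sets $S_n\cap\Ti(a)$ are compact, have diameter
at most $4r_n$, and are nonempty because a good cell has positive $\ell^a$-mass.
They therefore decrease to one point of $\Ti(a)$. Let $\mu$ be the law of this
point and let $Z_n=\#\Vbb_n$. All cells of $\Vbb_n$ contain the same number of
cells of $\Vbb_{n+1}$, so $S_n$ is uniform on $\Vbb_n$ and
\begin{equation}\label{eq:mu}
  \forall S\in\Tbb_n(a);\quad\mu(S)\le1/Z_n.
\end{equation}

\smallskip\noindent\emph{Number of cells.}
We have $\log_2q_j\sim D\bigl((j+1)^2-j^2\bigr)$ and $m_{k-1}^2=o(n_k^2)$. Let
$n_k\le n\le n_{k+1}$. Counting only the branching steps with $m_{k-1}\le j<n_k$ or
$m_k\le j<n$, we get, as $n\to\infty$,
\begin{equation}\label{eq:count}
  \log_2Z_n\ge(D-o(1))\bigl(n_k^2+(n^2-m_k^2)_+\bigr)\ge(D-o(1))\,\theta_kn^2.
\end{equation}
The second inequality holds because $n_k^2=\theta_km_k^2$ and $\theta_k<1$. By
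\eqref{eq:theta}, we have $D\theta_k\to s$ and $\theta_kn^2\ge n$. Since $D>1$, for
large $n$,
\begin{equation}\label{eq:Z}
  Z_n\ge r_n^{-s+o(1)}\quad\text{and}\quad Z_n\ge2^n.
\end{equation}

\smallskip\noindent\emph{Exponents.}
The jumps ensure that for $\mu$-almost every $\sigma$,
\[
  \alpha_+(\sigma)\le\lim_{k\to\infty}\frac{\log y_{n_k,m_k}}{\log r_{m_k}}
  =\lim_{k\to\infty}\frac{D\theta_k+1}{\gamma}=h.
\]
For the opposite bound, let $g<h$ be rational. By Lemma~\ref{lem:heavy},
\eqref{eq:mu} and \eqref{eq:Z}, for large $n$,
\[
  \mu\{\sigma:S_n(\sigma)\text{ is $g$-heavy}\}
  \le\frac{n^3\bigl(1+r_n^{1-\gamma g}\bigr)}{Z_n}
  \le n^32^{-n}+r_n^{\gamma(h-g)-o(1)}.
\]
This is summable, so $\alpha_-\ge g$ holds $\mu$-a.e. Letting $g\uparrow h$ and
using Lemma~\ref{lem:sandwich}, we find that $\alpha_\ell=\alpha_\mb-1=h$ holds
$\mu$-a.e. Thus $\mu$ is carried by $E(h,\Ti)\cap\Ti(a)$, which is therefore
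nonempty.

\smallskip\noindent\emph{Dimension.}
Let $\sigma\in\Ti(a)$ and $r_{n+1}<r\le r_n$. By \eqref{eq:balls}, \eqref{eq:mu}
and \eqref{eq:Z}, together with $\log r_{n+1}\sim\log r_n$,
\[
  \mu(B(\sigma,r))\le1/Z_n\le r^{s-o(1)}\quad\text{as }r\to0,
\]
uniformly in $\sigma$. The mass distribution principle \cite[Ch.~4]{Fa} shows that
any set carrying $\mu$ has Hausdorff dimension at least $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (lower bound)]
By Lemmas~\ref{lem:level} and~\ref{lem:slice}, $\Nb$-a.e., for every nonempty
$F\subset(0,h(\Ti))$ and every $h\in[\frac1\gamma,D]$,
\begin{equation}\label{eq:lower}
  \dimH\bigl(E(h,\Ti)\cap\Ti(F)\bigr)\ge\gamma h-1+\dimH F.
\end{equation}
Since $E(h,\Ti)$ is contained in both $E_\ell(h,\Ti)$ and $E_\mb(h+1,\Ti)$, this
gives the lower bounds in \eqref{eq:specl} and \eqref{eq:specm}. They match the
upper bounds when $F$ is regular. The two non-emptiness assertions are the case
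$h=\frac1\gamma$ of Lemma~\ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Disjoint balls of radius $r$ centred in $\Ti([b,b+r])$ have total $\mb$-mass at
most $3r\sup_u\bk{\ell^u}$. Taking a maximal such family and using
\eqref{eq:small}, we cover $\Ti([b,b+r])$ by $O(r^{-D-\eps})$ balls of radius $2r$,
uniformly in $b$. Hence $\dimH\Ti(F)\le D+\dimH F$ and $\dimP\Ti(a)\le D$. The
first inequality is an equality by \eqref{eq:lower} with $h=D$.

For the packing dimension, let $\mu$ be the measure built in
Lemma~\ref{lem:level}. The first inequality in \eqref{eq:count} gives
$\mu(B(\sigma,r_{n_k}))\le r_{n_k}^{D-o(1)}$, uniformly in $\sigma\in\Ti(a)$. So
every subset of $\Ti(a)$ with positive outer $\mu$-measure has upper box dimension
at least $D$. Every countable decomposition of $E(h,\Ti)\cap\Ti(a)$ includes such a
subset, and therefore $\dimP(E(h,\Ti)\cap\Ti(a))\ge D$.
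\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al} D.~Aldous. The continuum random tree. I.
\emph{Ann. Probab.} 19 (1991), 1--28.

\bibitem{Ba} P.~Balan\c{c}a. Uniform multifractal structure of stable trees.
arXiv:1508.00229 (2015).

\bibitem{BM} P.~Balan\c{c}a and L.~Mytnik. Singularities of stable super-Brownian
motion. arXiv:1608.00792 (2016).

\bibitem{BV} V.~Beresnevich and S.~Velani. A mass transference principle and the
Duffin--Schaeffer conjecture for Hausdorff measures.
\emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. Beta-coalescents
and continuous stable random trees. \emph{Ann. Probab.} 35 (2007), 1835--1887.

\bibitem{Du} X.~Duhalde. Uniform Hausdorff measure of the level sets of the
Brownian tree. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11 (2014), 885--916.

\bibitem{DL02} T.~Duquesne and J.-F.~Le Gall. Random trees, L\'evy processes and
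spatial branching processes. \emph{Ast\'erisque} 281 (2002).

\bibitem{DL05} T.~Duquesne and J.-F.~Le Gall. Probabilistic and fractal aspects of
L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{DW} T.~Duquesne and G.~Wang. Exceptionally small balls in stable trees.
\emph{Bull. Soc. Math. France} 142 (2014), 223--254.

\bibitem{EH} B.~Esmayli and P.~Haj{\l}asz. The coarea inequality.
arXiv:2006.00419 (2020).

\bibitem{Fa} K.~Falconer. \emph{Fractal Geometry: Mathematical Foundations and
Applications}, 2nd ed. Wiley, 2003.

\bibitem{HM} B.~Haas and G.~Miermont. The genealogy of self-similar fragmentations
with negative index as a continuum random tree.
\emph{Electron. J. Probab.} 9 (2004), 57--97.

\bibitem{Ja} S.~Jaffard. The multifractal nature of L\'evy processes.
\emph{Probab. Theory Related Fields} 114 (1999), 207--227.

\bibitem{LL} J.-F.~Le Gall and Y.~Le Jan. Branching processes in L\'evy processes:
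the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

\bibitem{Ma} J.~M.~Marstrand. The dimension of Cartesian product sets.
\emph{Proc. Cambridge Philos. Soc.} 50 (1954), 198--202.

\bibitem{MS} P.~M\"orters and N.-R.~Shieh. On the multifractal spectrum of the
branching measure on a Galton--Watson tree.
\emph{J. Appl. Probab.} 41 (2004), 1223--1229.

\end{thebibliography}

\end{document}
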